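\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\Ai{{\rm Ai}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asm}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{$\beta$-ensembles with pole singularities near a soft edge:\\ universality and complete asymptotic expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

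\begin{document}
\maketitle

\noindent{\bf Abstract }
Dai, Xu and Zhang showed that a pole approaching the edge of the Gaussian unitary ensemble is described by a coupled Painlev\'e XXXIV system, and they predicted that this behavior is universal. We prove universality of the partition function and of the local statistics for every $\beta>0$, every regular analytic potential with any number of cuts, and any finite number of poles. The limit is the Airy$_\beta$ process weighted by a renormalized multiplicative functional. For $\beta=2$ we also obtain an exact formula for the partition function as a Fredholm determinant on a microscopic disc. In the one-cut case it yields expansions to all orders for the partition function and the correlation kernel, with an explicit first correction to the partition function.

\vspace{.15in}\noindent{\it Keywords: }$\beta$-ensembles; singular potentials; edge universality; loop equations; Fredholm determinants; coupled Painlev\'e XXXIV system

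\tableofcontents

\section{Introduction}
The subject of this paper is the singularly perturbed $\beta$-ensemble
\begin{equation}\label{model}
\frac1{Z_n(h)}\prod_{1\le i<j\le n}|x_i-x_j|^\beta\prod_{j=1}^n
\exp\Big(-\frac{\beta n}{2}V(x_j)-h\Big(\frac{x_j-x_*}{\eps}\Big)\Big)dx_j
\end{equation}
on $\R^n$. Here $\beta>0$, $V$ is a confining potential, $x_*$ is a soft edge of the limiting spectrum, $\eps$ is a constant multiple of $n^{-2/3}$, and $h$ is a rational function. The normalizing constant $Z_n(h)$ is the partition function. The basic example is
\begin{equation}\label{hst}
h_{s,\vec\tau}(y)=2\sum_{k=1}^{2m}\frac{\tau_k}{(y-s)^k},\qquad s\in\R,\quad \vec\tau\in\R^{2m-1}\times(0,\infty).
\end{equation}
For $\beta=1,2,4$, \eqref{model} is the eigenvalue law of an orthogonal, unitary or symplectic invariant ensemble. For $\beta=2$, the rescaled points
\[
y_j=(x_j-x_*)/\eps
\]
are determinantal. We write $K_n(x,y;h)$ for their correlation kernel, that is, the Christoffel--Darboux kernel multiplied by the square roots of the weight at $x$ and $y$.

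Potentials with a pole were first analyzed for $\beta=2$ in the bulk and at the hard edge. There the Painlev\'e III equation and its hierarchy appear; see Chen and Its \cite{CI}, Brightmore, Mezzadri and Mo \cite{BMM}, Xu, Dai and Zhao \cite{XDZ}, and Atkin, Claeys and Mezzadri \cite{ACM}.

The soft edge was treated by Dai, Xu and Zhang \cite{DXZ}. They take $\beta=2$, $V(x)=2x^2$, $x_*=1$, $\eps=1/(2n^{2/3})$, and add $\sum_{k=1}^{2m}t_k(x-\lambda)^{-k}$ to $V$. Their scaling requires that $(\lambda-1)/\eps\to s$ and that
\begin{equation}\label{DXZscale}
n\sum_{k=1}^{2m}\frac{t_k}{(z-\lambda)^k}\quad\text{is the principal part at $\lambda$ of}\quad
2\sum_{k=1}^{2m}\frac{\tau_kn^{-2k/3}}{(f(z)-f(\lambda))^k},
\end{equation}
where $f(z)=(3\int_1^z\sqrt{x^2-1}\,dx)^{2/3}$. This is \eqref{model} with $h=h_n:=h_{s_n,\vec\tau_n}$, where $s_n=(\lambda-1)/\eps$ and $\vec\tau_n=\vec\tau+O(n^{-2/3})$. Theorems 2.4 and 2.7 of \cite{DXZ} give
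\begin{gather}
\frac{Z_n(h_n)}{Z_n(0)}=e^{2\tau_1n^{1/3}}\exp\Big(-\int_s^\infty\Big((t-s)b_1(t)+\frac{\tau_1}{2\sqrt{t-s}}\Big)dt\Big)(1+o(1)),\label{DXZ1}\\
K_n(s_n+u,s_n+v;h_n)\to K_\Psi(u,v;s,\vec\tau),\qquad u,v\in\R\setminus\{0\}.\label{DXZ2}
\end{gather}
The function $b_1(t)=b_1(t;\vec\tau)$ is the first component of the pole-free solution of the coupled Painlev\'e XXXIV system constructed in \cite[Theorem 2.1]{DXZ}, and $K_\Psi$ is built from its Lax pair. In \cite[Remark 2.8]{DXZ} the limit is predicted to be universal.

Several neighboring results are known. Without a perturbation, the edge limit is the Airy$_\beta$ process of Ram\'irez, Rider and Vir\'ag \cite{RRV}. It is universal for one-cut potentials \cite{BEY,BFG,KRV} and, by Bekerman \cite{Bek}, for multi-cut potentials. For $\beta=2$ and one-cut potentials, Ghosal and Silva \cite{GS} proved universality for perturbations of Fermi type, and Bothner and Shepherd \cite{BS} did so for a root and jump singularity at the edge. Liu, Mao and Zhang \cite{LMZ}, following Bornemann \cite{Bor}, recently expanded the unperturbed kernel and the law of the largest eigenvalue to all orders for one-cut polynomial potentials. For poles at a soft edge, we know of no result beyond \eqref{DXZ1} and \eqref{DXZ2}.

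Edge universality alone does not settle this case. The function \eqref{hst} decays only like $1/y$, while the $j$-th Airy point is of size $j^{2/3}$. Hence $\sum_jh(y_j)$ diverges in the limit, and the partition function is an exponential moment of this sum. Two questions remain.
\begin{itemize}
\item Do the limits \eqref{DXZ1} and \eqref{DXZ2} persist for other potentials, and what replaces them for $\beta\ne2$ or for several poles?
\item How large is the error in \eqref{DXZ1}, and what are the further terms?
\end{itemize}
We answer the first for all regular analytic potentials and all $\beta>0$. We answer the second by a complete expansion, which is new for the Gaussian potential as well.

\section{Statement of results}

\subsection*{A renormalized functional of the Airy$_\beta$ process}
For $r>0$, let $\cH_r$ be the set of real rational functions that vanish at infinity, are bounded below on $\R$, and have all their poles in $|u|<r$. At a real pole we put $h=+\infty$, so that $e^{-h}$ is bounded and continuous on $\R$. We give $\cH_r$ the metric
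\[
\sup_{|u|=r}|h(u)-g(u)|+\sup_{-r\le y\le r}|e^{-h(y)}-e^{-g(y)}|,
\]
and write $\alpha(h)=\lim_{y\to\infty}yh(y)$. For $|s|<r$, the function $h_{s,\vec\tau}\in\cH_r$ depends continuously on $(s,\vec\tau)$, and $\alpha(h_{s,\vec\tau})=2\tau_1$.

Let $\fa_1>\fa_2>\cdots$ be the Airy$_\beta$ process. Thus the $-\fa_j$ are the eigenvalues of the stochastic Airy operator $-\frac{d^2}{dx^2}+x+\frac2{\sqrt\beta}B'(x)$ of \cite{RRV}. Put $r_L(y)=y/(y^2+L^2)$.

\begin{thm}\label{thm:F}
Let $\beta>0$. Almost surely $\sum_j(1+\fa_j^2)^{-1}<\infty$, and the limit
\[
\Xi=\lim_{L\to\infty}\Big(\sum_j(r_1-r_L)(\fa_j)+\sqrt{L/2}\Big)
\]
exists in $L^2$. For $h\in\cH_r$, set
\begin{equation}\label{defF}
\Lambda(h)=\alpha(h)\Xi+\sum_j\big(h-\alpha(h)r_1\big)(\fa_j)\in(-\infty,\infty],\qquad F_\beta(h)=\E e^{-\Lambda(h)}.
\end{equation}
Then $F_\beta$ is finite, strictly positive and continuous on $\cH_r$. Moreover,
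\begin{equation}\label{FP}
F_2(h_{s,\vec\tau})=\exp\Big(-\int_s^\infty\Big((t-s)b_1(t;\vec\tau)+\frac{\tau_1}{2\sqrt{t-s}}\Big)dt\Big).
\end{equation}
\end{thm}

\begin{rem}
The variable $\Xi$ is the real part, at the point $i$, of the renormalized Stieltjes transform of the Airy$_\beta$ process. This transform and the related stochastic Airy function are known objects; see \cite{LP,HZ,BH}. Regularized multiplicative functionals of determinantal processes were studied by Bufetov \cite{Buf}. We deduce \eqref{FP} from \eqref{DXZ1} and do not reprove the Painlev\'e analysis of \cite{DXZ}.
\end{rem}

\subsection*{Universal asymptotics of the partition function}
Let $\rho(x)dx$ be the equilibrium measure of $V$, the probability measure minimizing $\int Vd\mu-\iint\log|x-y|\,d\mu\,d\mu$.

\begin{asm}\label{asm}
The potential $V$ is real analytic on $\R$, and $V(x)/\log|x|\to\infty$ as $|x|\to\infty$. It is regular in the following sense.
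\begin{itemize}
\item The support of $\rho$ is a finite union of disjoint intervals. The density is positive inside them and vanishes like a square root at their endpoints.
\item The function $V(x)-2\int\log|x-y|\rho(y)dy$ attains its minimum only on the support.
\end{itemize}
\end{asm}

Let $x_*$ be the right endpoint of any one of these intervals; left endpoints are covered by reflection. Define $\kappa>0$, $\rho_1$ and $\eps$ by
\begin{equation}\label{kappa}
\rho(x)=\frac{\kappa^{3/2}}{\pi}\sqrt{x_*-x}\,\big(1+\rho_1(x-x_*)+O((x-x_*)^2)\big),\quad x\uparrow x_*,\qquad \eps=\frac1{\kappa n^{2/3}}.
\end{equation}

\begin{thm}\label{thm:Z}
Let $\beta>0$ and let $V$ satisfy Assumption \ref{asm}. As $n\to\infty$,
\begin{equation}\label{Zasy}
\frac{Z_n(h)}{Z_n(0)}=\exp\Big(\frac{\alpha(h)V'(x_*)}{2\kappa}\,n^{1/3}\Big)F_\beta(h)\,(1+o(1)),
\end{equation}
uniformly for $h$ in compact subsets of $\cH_r$.
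\end{thm}

For $V=2x^2$ we have $\kappa=2$ and $V'(1)=4$, so \eqref{Zasy} extends \eqref{DXZ1}. By uniformity, the special direction \eqref{DXZscale} of the coefficients $t_k$ is not needed.

For $\beta=2$ we can go much further. With $F_2'(h)$ and $F_2''(h)$ we denote the first two derivatives of $t\mapsto F_2(h(\cdot-t))$ at $t=0$. We also set
\begin{gather}
\mathcal LF_2(h)=\frac{d}{dt}F_2(h^t)\Big|_{t=0},\qquad h^t(y)=h\Big(\frac y{1+ty}\Big)-h\Big(\frac1t\Big),\qquad h^0=h,\label{ht}\\
\mathcal R_n(h)=\frac{n\eps}{4\pi i}\oint_{|u|=r}h(u)V'(x_*+\eps u)\,du.\label{Rn}
\end{gather}
The derivatives exist by Lemma \ref{lem:var}. The integral $\mathcal R_n$ is a finite sum of residues, and it differs from the exponent in \eqref{Zasy} by $O(n^{-1/3})$.

\begin{thm}\label{thm:exp}
Let $\beta=2$ and let $V$ satisfy Assumption \ref{asm}. The following hold uniformly for $h$ in compact subsets of $\cH_r$.
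\begin{enumerate}
\item[\rm(a)] There is a bounded sequence $\delta_n$, depending only on $V$ and $x_*$, such that
\[
\frac{Z_n(h)}{Z_n(0)}=e^{\mathcal R_n(h)}\Big(F_2(h)+\delta_nn^{-1/3}F_2'(h)+O(n^{-2/3})\Big).
\]
\item[\rm(b)] Suppose that the support of $\rho$ is one interval, of length $\ell$. There are coefficients $F^{(j)}(h)$, independent of $n$, such that for every $N$
\[
\frac{Z_n(h)}{Z_n(0)}=e^{\mathcal R_n(h)}\Big(F_2(h)+\sum_{j=1}^N\eps^jF^{(j)}(h)+O(\eps^{N+1})\Big).
\]
The first one is
\begin{equation}\label{F1}
F^{(1)}=\frac{2\rho_1}5\,\mathcal LF_2-\Big(\frac{\rho_1}{10}+\frac1{4\ell}\Big)F_2''.
\end{equation}
\end{enumerate}
On the family \eqref{hst}, a prime is $\partial_s$ and, with $\tau_{2m+1}=0$,
\begin{equation}\label{Lop}
\mathcal L=s^2\partial_s+\sum_{k=1}^{2m}\big(2ks\tau_k+(k+1)\tau_{k+1}\big)\partial_{\tau_k}.
\end{equation}
\end{thm}

For one pole, the correction is therefore determined by the Painlev\'e function in \eqref{FP}. In particular we find the true size of the error in \eqref{DXZ1}.

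\begin{cor}\label{cor}
In the setting of \eqref{DXZscale}, with $\lambda=1+s/(2n^{2/3})$, the term $o(1)$ in \eqref{DXZ1} equals
\[
\tfrac45(s\tau_1+\tau_2)\,n^{-1/3}+O(n^{-2/3}).
\]
\end{cor}

\begin{rem}
The two constants in \eqref{F1} are those found in \cite{LMZ} for the first correction to the Tracy--Widom law, where $s^2\partial_s$ takes the place of $\mathcal L$. For $\beta\neq2$ we prove neither a rate of convergence nor a Painlev\'e formula.
\end{rem}

\subsection*{Scaling limits of the point process and of the kernel}
\begin{thm}\label{thm:loc}
Let $V$ satisfy Assumption \ref{asm}.
\begin{enumerate}
\item[\rm(a)] Let $\beta>0$ and $h_n\to h$ in $\cH_r$. Under \eqref{model} with perturbation $h_n$, the process $\sum_j\delta_{y_j}$ converges in law, for the vague topology, to the process with density $e^{-\Lambda(h)}/F_\beta(h)$ with respect to Airy$_\beta$. All correlation measures converge vaguely.
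\item[\rm(b)] Let $\beta=2$. There is a continuous kernel $\mathcal K_h$, independent of $V$ and given by \eqref{Kh}, such that
\begin{equation}\label{Kasy}
K_n(x,y;h)=e^{-(h(x)+h(y))/2}\big(\mathcal K_h(x,y)+O(n^{-1/3})\big).
\end{equation}
This is uniform for $h$ in compact subsets of $\cH_r$ and $x,y$ in compact subsets of $\R$, the poles included. In the one-cut case the error term has a complete asymptotic expansion in $\eps,\eps^2,\dots$, with the same uniformity. For $h=h_{s,\vec\tau}$ and $x,y\ne s$, the limit of \eqref{Kasy} is $K_\Psi(x-s,y-s;s,\vec\tau)$.
\end{enumerate}
\end{thm}

Part (b) proves the prediction of \cite[Remark 2.8]{DXZ} for all regular analytic potentials.

\subsection*{Method of proof and plan of the paper}
All our asymptotic analysis concerns the unperturbed ensemble. Since $h$ is bounded below, $\exp(-\sum h(y_j))$ is dominated, after renormalization, by an exponential of the Stieltjes transform at one microscopic point. In Section \ref{sec:loop} we prove a sub-Gaussian bound for that transform. We use the moment method for loop equations of Bourgade, Mody and Pain \cite{BMP}. Their theorem assumes one cut, so we give the full argument in the form we need. Section \ref{sec:univ} contains the proofs for general $\beta$.

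In Section \ref{sec:det} we prove an exact formula for $\beta=2$ that involves the unperturbed orthogonal polynomials only on a disc of radius $O(\eps)$. It was suggested by the comparison of Riemann--Hilbert (RH) problems outside a disc in \cite[Section 7]{DXZ}, and by the operator proofs of the Szeg\H o and Borodin--Okounkov formulas \cite{Wid,BW}. Section \ref{sec:RH} expands the local data, and Section \ref{sec:final} finishes the proofs for $\beta=2$.

\section{Analysis of the loop equation at the edge}\label{sec:loop}
In this section and the next, $\mathbb P$, $\E$ and the $L^p$ norms $\|\cdot\|_p$ at finite $n$ refer to \eqref{model} with $h=0$.

\subsection{Known results for the unperturbed ensemble}
Write $\nu_n(g)=\sum_jg(x_j)-n\int g\rho\,dx$. We use the following facts, valid under Assumption \ref{asm} for every $\beta>0$.
\begin{enumerate}
\item[(F1)] If $U$ is an open neighborhood of the support, then $\mathbb P(x_j\notin U\text{ for some }j)\le Ce^{-cn}$. See \cite[Theorems 11.1.4 and 11.1.6]{PS} and \cite[Section 3]{Shc}.
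\item[(F2)] For real $g\in C_c^\infty(\R)$, $\sup_n\E e^{\nu_n(g)}<\infty$. See \cite[Theorem 2]{Shc}. Applied to $\pm g$, this gives $\|\nu_n(g)\|_p\le C_g\,p$ for all $p\ge1$.
\item[(F3)] For each $k$, the $k$ largest $y_j$ coming from a small neighborhood of the interval that ends at $x_*$ converge jointly in law to $(\fa_1,\dots,\fa_k)$. This is \cite[Theorem 1.4]{Bek}, with the scale written in terms of $\kappa$. As $\fa_k\to-\infty$, it follows that $\sum\delta_{y_j}\to\sum\delta_{\fa_j}$ in law for the vague topology.
\item[(F4)] The function
\[
Q(z)=\frac{V'(z)^2}4-\int\frac{V'(x)-V'(z)}{x-z}\rho(x)dx
\]
equals $-\pi^2\rho^2$ on the support \cite{DKM}. Hence $Q(z)=\kappa^3(z-x_*)+O((z-x_*)^2)$.
\end{enumerate}

\subsection{Moments of the Stieltjes transform}
Define
\[
G_n(w)=\sum_{j=1}^n\frac1{y_j-w}+\frac{n\eps}2V'(x_*+\eps w).
\]
Since $n\eps^2=O(n^{-1/3})$, for fixed $w$ we have
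\begin{equation}\label{Vfreeze}
\frac{n\eps}2V'(x_*+\eps w)=\frac{n\eps}2V'(x_*)+O(n^{-1/3}).
\end{equation}

\begin{prop}\label{prop:G}
There is a constant $C$ with the following property. For every $L\ge1$ there is $n_0(L)$ such that, for all $n\ge n_0(L)$ and all $p\ge1$,
\[
\|G_n(iL)-\sqrt{iL}\|_2\le\frac CL,\qquad \|G_n(iL)-\sqrt{iL}\|_p\le C\sqrt p.
\]
\end{prop}

\begin{proof}
Put $w=iL$, $z=x_*+\eps w$, $G=G_n(w)$ and $P=G^2-w$. Throughout, $n$ is large in terms of $L$, and constants do not depend on $L$, $n$ or $p$.

\emph{Step 1: the loop equation.} Fix a bounded open neighborhood $U$ of the support and $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ on $U$. Let $\xi(y)=\chi(x_*+\eps y)/(y-w)$. For smooth $\Theta(y_1,\dots,y_n)$, integration by parts gives
\begin{equation}\label{ibp}
\E[\mathcal J\Theta]=\frac2\beta\,\E\sum_j\xi(y_j)\partial_j\Theta,
\end{equation}
where
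\[
\mathcal J=\Big(1-\frac2\beta\Big)\sum_j\xi'(y_j)-\sum_{i,j}\frac{\xi(y_i)-\xi(y_j)}{y_i-y_j}+n\eps\sum_j\xi(y_j)V'(x_j).
\]
The terms with $i=j$ are read as $\xi'(y_j)$. The identity holds for all $\beta>0$, because the density is locally absolutely continuous in each variable and $\xi$ has compact support.

Set
\[
g_z(x)=\chi(x)\frac{V'(x)-V'(z)}{x-z},\qquad q_z(x)=\frac{1-\chi(x)}{x-z}.
\]
With $x=x_*+\eps y$ we have
\[
\xi(y)=\frac1{y-w}-\eps q_z(x),\qquad \xi(y)V'(x)=V'(z)\xi(y)+\eps g_z(x).
\]
The functions $q_z$ and $q_z'$ are uniformly bounded and vanish on $U$. So the terms of $\mathcal J$ containing $q_z$ are $O(n^2\eps^2)=O(n^{2/3})$ in total, and they vanish on the event $\Omega$ that all $x_j$ lie in $U$. With $S=\sum_j(y_j-w)^{-1}$, the other terms add up to
\[
\Big(\frac2\beta-1\Big)\sum_j\frac1{(y_j-w)^2}+S^2+n\eps V'(z)S+n\eps^2\sum_jg_z(x_j).
\]
Completing the square, we get
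\begin{equation}\label{Jdec}
\mathcal J=P+\Big(\frac2\beta-1\Big)\sum_j\frac1{(y_j-w)^2}+\mathcal E,
\end{equation}
where
\[
\mathcal E=\big(w-n^2\eps^2Q(z)\big)+n\eps^2\nu_n(g_z)+O(n^{2/3})\mathbf 1_{\Omega^c}.
\]

\emph{Step 2: the error term.} By (F4) and $n^2\eps^3\kappa^3=1$, the first term of $\mathcal E$ is $O(L^2n^{-2/3})$. Taylor's formula in $z$ gives $g_z=g_0+(z-x_*)g_1+O(\eps^2L^2)$ uniformly on $\R$, with fixed real $g_0,g_1\in C_c^\infty(\R)$. Thus (F2) yields $\|\nu_n(g_z)\|_p\le Cp+Cn\eps^2L^2\le C'p$. Finally, (F1) yields $\|\mathbf 1_{\Omega^c}\|_p\le Ce^{-cn/p}\le C'p/n$. Altogether,
\begin{equation}\label{Ebd}
\|\mathcal E\|_p\le Cp\,n^{-1/3},\qquad p\ge1.
\end{equation}

\emph{Step 3: moments of $P$.} By \eqref{Vfreeze} we may assume $|\Im G-\Im S|\le\frac1{10}$. Also $|G|\le\sqrt{L+|P|}$. Hence
\[
\sum_j\frac1{|y_j-w|^2}=\frac{\Im S}L\le\frac{2\sqrt{L+|P|}}L,\qquad
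\sum_j|\xi(y_j)||\partial_jP|\le\frac{2|G|}L\sum_j\frac1{|y_j-w|^2}\le\frac{4(L+|P|)}{L^2}.
\]
Let $p=2k$ be an even integer and $X=\|P\|_p$, which is finite since $P$ is bounded. Take $\Theta=P^{k-1}\bar P^k$ in \eqref{ibp}. From \eqref{Jdec} and H\"older's inequality,
\[
X^p\le X^{p-1}\Big(\frac{C\sqrt{L+X}}L+\|\mathcal E\|_p\Big)+Cp\,X^{p-2}\,\frac{L+X}{L^2}.
\]
It follows that $X^2\le Cp(L+X)/L^2+C\|\mathcal E\|_p^2$. With \eqref{Ebd} we obtain
\begin{equation}\label{Pbd}
\|P\|_p\le C\Big(\sqrt{\frac pL}+\frac p{L^2}+\frac p{n^{1/3}}\Big)\le\frac{C'p}{\sqrt L}.
\end{equation}

\emph{Step 4: choice of the root.} Since $\Im G\ge-\frac1{10}$ and $\Im\sqrt w=\sqrt{L/2}$, we have $|G+\sqrt w|\ge\sqrt L/2$. Consequently $|G-\sqrt w|\le|G+\sqrt w|+2\sqrt L\le5|G+\sqrt w|$. As $P=(G-\sqrt w)(G+\sqrt w)$,
\[
|G-\sqrt w|\le\min\Big(\frac{2|P|}{\sqrt L},\sqrt{5|P|}\Big).
\]
Both bounds of Proposition \ref{prop:G} now follow from \eqref{Pbd}.
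\end{proof}

\section{Proofs of Theorems \ref{thm:F}, \ref{thm:Z} and \ref{thm:loc}(a)}\label{sec:univ}

\subsection{Convergence of the renormalized sum}
Introduce
\[
\eta_n=\sum_j\frac{\delta_{y_j}}{1+y_j^2},\qquad \eta=\sum_j\frac{\delta_{\fa_j}}{1+\fa_j^2},\qquad \Xi_n=\sum_jr_1(y_j)+\frac{n\eps}2V'(x_*).
\]
We give the space of finite measures on $\R$ the weak topology.

\begin{lem}\label{lem:conv}
The measure $\eta$ is almost surely finite, the limit $\Xi$ exists in $L^2$, and $(\eta_n,\Xi_n)\to(\eta,\Xi)$ in law.
\end{lem}

\begin{proof}
By Proposition \ref{prop:G} and \eqref{Vfreeze}, for $L\ge1$,
\[
\limsup_{n\to\infty}\E\sum_j\frac1{y_j^2+L^2}=\limsup_{n\to\infty}\frac{\E\Im G_n(iL)}L\le\frac C{\sqrt L}.
\]
By (F3) and Fatou's lemma, the same bound holds for the points $\fa_j$. So $\eta$ is finite almost surely. For $|y|>L$ we have $(1+y^2)^{-1}\le2(y^2+L^2)^{-1}$, and therefore $\limsup_n\E\,\eta_n(|y|>L)\le CL^{-1/2}$. After multiplication by a continuous cutoff, $\eta_n$ converges in law by (F3). The tail bound and \cite[Theorem 3.2]{Bil} remove the cutoff, so $\eta_n\to\eta$ in law.

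Now put
\[
\Xi_{n,L}=\sum_j(r_1-r_L)(y_j)+\sqrt{L/2},
\]
and let $\Xi_{\infty,L}$ be the same expression in the $\fa_j$. Since $(1+y^2)(r_1-r_L)$ is bounded and continuous, $\Xi_{n,L}$ is a continuous function of $\eta_n$. Moreover,
\[
\Xi_n-\Xi_{n,L}=\Re\big(G_n(iL)-\sqrt{iL}\big)+O_L(n^{-1/3}),
\]
so $\limsup_n\|\Xi_n-\Xi_{n,L}\|_2\le C/L$. Fatou's lemma gives $\|\Xi_{\infty,L}-\Xi_{\infty,L'}\|_2\le C/L+C/L'$, and hence $\Xi$ exists. A second use of \cite[Theorem 3.2]{Bil} gives the joint convergence in Lemma \ref{lem:conv}.
\end{proof}

\subsection{Passage to exponential moments}
Let $h_n\to h$ in $\cH_r$. Write $\alpha_n=\alpha(h_n)$, $\tilde h_n=h_n-\alpha_nr_1$ and $\tilde h=h-\alpha(h)r_1$. Cauchy's formula gives $\alpha_n\to\alpha(h)$. By the maximum principle, $u^2(h_n(u)-\alpha_n/u)$ is bounded on $|u|\ge r$, uniformly in $n$. On $[-r,r]$ the $h_n$ are uniformly bounded below. Therefore
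\begin{equation}\label{hbd}
\tilde h_n(y)\ge-\frac C{1+y^2}\quad(y\in\R),\qquad|\tilde h_n(y)|\le\frac C{1+y^2}\quad(|y|\ge r),
\end{equation}
and $e^{-\tilde h_n}\to e^{-\tilde h}$ uniformly on $\R$. The bounds \eqref{hbd} hold for $\tilde h$ too, so $\Lambda(h)$ is well defined. Set
\[
M_n=e^{-\alpha_n\Xi_n}\prod_je^{-\tilde h_n(y_j)}.
\]
Then
\begin{equation}\label{ZM}
\frac{Z_n(h_n)}{Z_n(0)}=\exp\Big(\frac{\alpha_nn\eps}2V'(x_*)\Big)\E M_n,
\end{equation}
and $M_n/\E M_n$ is the density of the perturbed ensemble with respect to the unperturbed one.

By Skorokhod's theorem we may assume that the convergence in Lemma \ref{lem:conv} is almost sure. Fix a realization and $L>r$ such that $\pm L$ are not Airy points. The $y_j$ in $[-L,L]$ converge to the finitely many $\fa_j$ there, so the corresponding part of the product converges. By \eqref{hbd}, the logarithm of the remaining part is at most $C\eta_n(|y|>L)$ in absolute value. This tends to $C\eta(|y|>L)$, which is small for large $L$. Hence $M_n\to e^{-\Lambda(h)}$ almost surely.

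Next, $\Xi_n+i\eta_n(\R)=G_n(i)+O(n^{-1/3})$. The first inequality in \eqref{hbd} thus gives
\[
M_n\le\exp\big(C|\Xi_n|+C\eta_n(\R)\big)\le\exp\big(C'|G_n(i)|+C'\big).
\]
By Proposition \ref{prop:G}, $\|G_n(i)\|_p\le C\sqrt p$ for all $p\geq1$ and $n\ge n_0(1)$. So $M_n$ and $\eta_n(\R)$ are bounded in every $L^p$. By uniform integrability,
\begin{equation}\label{main}
\E\Big[M_n\Theta\Big(\sum_j\delta_{y_j}\Big)\Big]\to\E\Big[e^{-\Lambda(h)}\Theta\Big(\sum_j\delta_{\fa_j}\Big)\Big]
\end{equation}
for every vaguely continuous $\Theta$ that is bounded by a polynomial in $\sum_j(1+y_j^2)^{-1}$.

Taking $\Theta=1$ gives $\E M_n\to F_\beta(h)<\infty$. The event $\{\fa_1<-r\}$ has positive probability by \cite[Theorem 1.3]{RRV}, and $\Lambda(h)$ is almost surely finite on it. Hence $F_\beta(h)>0$. The convergence holds along every sequence $h_n\to h$, so $F_\beta$ is continuous and the convergence is uniform on compact sets. In view of \eqref{ZM}, this proves Theorem \ref{thm:Z}.

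For Theorem \ref{thm:loc}(a), divide \eqref{main} by $\E M_n$. Take $\Theta$ bounded for the convergence in law. For the correlation measures, take the sum of a function in $C_c(\R^k)$ over $k$-tuples of distinct particles.

Finally, apply Theorem \ref{thm:Z} to the sequence in \eqref{DXZscale}. There $\alpha(h_n)=2\tau_1+O(n^{-2/3})$, so the exponent in \eqref{Zasy} is $2\tau_1n^{1/3}+o(1)$. Comparison with \eqref{DXZ1} gives \eqref{FP}, and Theorem \ref{thm:F} is proved. \qed

\section{A Fredholm determinant identity for $\beta=2$}\label{sec:det}

\subsection{Operators on a disc}
Let $D$ be an open disc with real center that contains the poles of $h$. Let $\Gamma$ be its counterclockwise boundary, and $D'$ a larger concentric disc. For $g$ continuous on $\Gamma$, the Toeplitz operator $T(g)$ on the Hardy space $H^2(D)$ is
\[
T(g)\psi(v)=\frac1{2\pi i}\oint_\Gamma\frac{g(u)\psi(u)}{u-v}du,\qquad v\in D.
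\]
The map $g\mapsto T(g)$ is multiplicative on functions analytic outside $D$, infinity included. In particular $T(e^{-h})=e^{-T(h)}$, with inverse $T(e^h)$.

Let $\mathcal M$ be the Banach space of bounded analytic $2\times2$ matrix functions $\Phi$ on $D'\setminus\R$ whose first column $\Phi e_1$ extends analytically to $D'$. For $\Phi\in\mathcal M$ define
\begin{equation}\label{kvec}
\mathbf k(v,u)=\begin{pmatrix}L_\Phi(v,u)\\-K_\Phi(v,u)\end{pmatrix}
=\operatorname{adj}\Phi(u)\,\frac{\Phi(v)e_1-\Phi(u)e_1}{2\pi i(u-v)}.
\end{equation}
The entry $K_\Phi$ involves only the first column, so it is defined for real $u$ as well. If $\det\Phi=1$, then
\begin{equation}\label{kvec2}
\mathbf k(v,u)=\frac{\Phi(u)^{-1}\Phi(v)-I}{2\pi i(u-v)}\,e_1,
\end{equation}
which is unchanged when $\Phi$ is multiplied on the left by a constant matrix of determinant one. Set
\begin{gather*}
\cB\psi(v)=\int_{D\cap\R}K_\Phi(v,x)e^{-h(x)}\psi(x)dx+\oint_\Gamma L_\Phi(v,u)e^{-h(u)}\psi(u)du,\\
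\cA[\Phi,h]=T(e^{-h})+\cB,\qquad \cD[\Phi,h]=\det\big(I+\cB\,T(e^h)\big).
\end{gather*}

The determinant is well defined. Indeed, $\mathbf k(v,u)$ is analytic in $v\in D'$ and bounded by $C\|\Phi\|^2$ for $u\in\overline D$. Also $|\psi(x)|\le C\|\psi\|\operatorname{dist}(x,\Gamma)^{-1/2}$, which is integrable on $D\cap\R$. So $\cB$ maps $H^2(D)$ boundedly into $H^2(D')$, and the restriction $H^2(D')\to H^2(D)$ is trace class. This gives the trace norm bound
\begin{equation}\label{tn}
\|\cB\|_{\rm tr}\le C\|\Phi\|^2\sup_{\Gamma\cup(D\cap\R)}|e^{-h}|.
\end{equation}
Thus $\Phi\mapsto\cB$ is a continuous quadratic map into the trace class, and $\cD[\cdot,h]$ is analytic on $\mathcal M$. Since $\cB$ is linear in $e^{-h}$, all these objects also depend continuously on $h$.

\subsection{The identity}
Let $W(u)=nV(x_*+\eps u)$, with $n$ so large that $W$ is analytic near $\overline{D'}$. Let $\pi_j$ be the monic orthogonal polynomials for $e^{-W}$ on $\R$, with squared norms $\gamma_j^{-2}$. The solution of the RH problem of Fokas, Its and Kitaev \cite{FIK} is
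\[
Y(u)=\begin{pmatrix}\pi_n(u)&\frac1{2\pi i}\int_\R\frac{\pi_n(x)e^{-W(x)}}{x-u}dx\\[1mm]
-2\pi i\gamma_{n-1}^2\pi_{n-1}(u)&-\gamma_{n-1}^2\int_\R\frac{\pi_{n-1}(x)e^{-W(x)}}{x-u}dx\end{pmatrix}.
\]
Put $\Phi_n=Ye^{-W\sigma_3/2}$, where $\sigma_3=\operatorname{diag}(1,-1)$. Then $\Phi_n\in\mathcal M$ and $\det\Phi_n=1$. Note that $\Phi_n$ does not depend on $h$.

\begin{prop}\label{prop:det}
Let $\beta=2$. Then
\begin{equation}\label{exactZ}
\frac{Z_n(h)}{Z_n(0)}=e^{\mathcal R_n(h)}\,\cD[\Phi_n,h].
\end{equation}
The operator $\cA[\Phi_n,h]$ is invertible, and for $x,y\in D\cap\R$,
\begin{equation}\label{exactK}
K_n(x,y;h)=e^{-(h(x)+h(y))/2}\big(\cA[\Phi_n,h]^{-1}K_{\Phi_n}(\cdot,y)\big)(x).
\end{equation}
\end{prop}

\begin{proof}
Write $\varphi=e^{-h}$, $T=T(\varphi)$ and $\cA=\cA[\Phi_n,h]$. Let $\mathcal P$ be the space of polynomials of degree less than $n$, and let $\Pi$ be the orthogonal projection onto $\mathcal P$ in $L^2(e^{-W}dx)$. Its kernel is $\mathcal C(v,x)=\sum_{j<n}\gamma_j^2\pi_j(v)\pi_j(x)$. By Andr\'eief's identity,
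\begin{equation}\label{andr}
Z_n(h)/Z_n(0)=\det\big(\Pi\varphi|_{\mathcal P}\big).
\end{equation}
The Christoffel--Darboux formula gives
\begin{align*}
(Y(x)^{-1}Y(v))_{21}&=2\pi i(v-x)\,\mathcal C(v,x),\\
(Y(u)^{-1}Y(v))_{11}&=\int_\R\frac{x-v}{x-u}\,\mathcal C(v,x)e^{-W(x)}dx=1+(u-v)\int_\R\frac{\mathcal C(v,x)e^{-W(x)}}{x-u}dx.
\end{align*}
Let $M$ be multiplication by $e^{W/2}$ on $H^2(D)$, and put $\widehat\cA=M\cA M^{-1}$. We insert the last two formulas into \eqref{kvec2} and use Fubini's theorem, which applies because $\Gamma$ crosses $\R$ transversally. The result is
\begin{equation}\label{Ahat}
\widehat\cA\psi=T\psi+\Pi(J\psi),\qquad
J\psi(x)=\mathbf 1_D(x)\varphi(x)\psi(x)+\frac1{2\pi i}\oint_\Gamma\frac{\varphi(u)\psi(u)}{x-u}du.
\end{equation}

Suppose that $\psi\in\mathcal P$. Then $T\psi$ is the polynomial part of $\varphi\psi$ at infinity. Since $\varphi(\infty)=1$, the operator $T$ preserves $\mathcal P$ and is triangular there with unit diagonal. The contour integral in \eqref{Ahat} equals $-T\psi(x)$ for $x\in D$, and $\varphi(x)\psi(x)-T\psi(x)$ for $x\notin\overline D$. So $J\psi=\varphi\psi-T\psi$ on both parts of the real line, and
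\begin{equation}\label{onP}
\widehat\cA\psi=\Pi(\varphi\psi),\qquad\psi\in\mathcal P.
\end{equation}
By \eqref{Ahat}, the range of $\widehat\cA T^{-1}-I$ lies in $\mathcal P$. The determinant of $\widehat\cA T^{-1}$ can therefore be computed on $\mathcal P$. From \eqref{andr} and \eqref{onP},
\[
\frac{Z_n(h)}{Z_n(0)}=\det(\widehat\cA T^{-1})=\det\big(M\cA T^{-1}M^{-1}\big)\det\big(MTM^{-1}T^{-1}\big).
\]

The first factor is $\cD[\Phi_n,h]$. For the second we use the Helton--Howe--Pincus formula \cite{HH}: if $A,B$ are bounded and $[A,B]$ is trace class, then $e^Ae^Be^{-A}e^{-B}-I$ is trace class and $\det(e^Ae^Be^{-A}e^{-B})=e^{\tr[A,B]}$. Take $A=T(W/2)$ and $B=-T(h)$. Their commutator is a product of two Hankel operators with smooth symbols, so it is trace class. Rescale $D$ to the unit disc and write $h=\sum_{k\ge1}h_{-k}u^{-k}$, $W=\sum_{k\ge0}W_ku^k$. Since $\tr[T(u^{-k}),T(u^l)]=k\delta_{kl}$,
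\[
\tr[A,B]=\frac12\sum_{k\ge1}kh_{-k}W_k=\frac1{4\pi i}\oint_\Gamma h\,dW=\mathcal R_n(h).
\]
This proves \eqref{exactZ}. In particular $\cD[\Phi_n,h]\ne0$, so $\cA$ is invertible.

Let $\mathcal C^h$ be the Christoffel--Darboux kernel of the weight $\varphi e^{-W}$. Its reproducing property says that $\Pi(\varphi\,\mathcal C^h(\cdot,y))=\mathcal C(\cdot,y)$. By \eqref{onP}, $\mathcal C^h(\cdot,y)=M\cA^{-1}M^{-1}\mathcal C(\cdot,y)$. Since $K_{\Phi_n}(v,y)=e^{-(W(v)+W(y))/2}\mathcal C(v,y)$, this is \eqref{exactK}.
\end{proof}

\section{Asymptotic analysis of the matrix $\Phi_n$}\label{sec:RH}

\subsection{The Airy parametrix}
With $\omega=e^{2\pi i/3}$, put
\[
\sA(\zeta)=\sqrt{2\pi}e^{-\pi i/4}\begin{pmatrix}\Ai(\zeta)&\widetilde\Ai(\zeta)\\ \Ai'(\zeta)&\widetilde\Ai{}'(\zeta)\end{pmatrix},\qquad
\widetilde\Ai(\zeta)=\begin{cases}-\omega^2\Ai(\omega^2\zeta),&\Im\zeta>0,\\ \omega\Ai(\omega\zeta),&\Im\zeta<0.\end{cases}
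\]
Both branches of $\sA$ are entire, $\det\sA=1$, and $K_{\sA}$ is the Airy kernel. Also
\begin{equation}\label{ode}
\sA'(\zeta)=(\sigma_++\zeta\sigma_-)\sA(\zeta),\qquad\sigma_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad\sigma_-=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\end{equation}
Let $f$ be the conformal map near $x_*$ with $\frac23(-f(x))^{3/2}=\pi\int_x^{x_*}\rho(t)dt$ for $x<x_*$. By \eqref{kappa},
\begin{equation}\label{fexp}
f(z)=\kappa(z-x_*)\Big(1+\frac{2\rho_1}5(z-x_*)+O((z-x_*)^2)\Big).
\end{equation}

We use the outcome of the steepest descent analysis of Deift, Kriecherbauer, McLaughlin, Venakides and Zhou \cite{DKMVZ} for regular potentials. For large $n$ and $z=x_*+\eps u$ in a fixed disc around $x_*$,
\begin{equation}\label{DKMVZ}
\Phi_n(u)=C_nH_n(z)\,n^{\sigma_3/6}\sA(n^{2/3}f(z)).
\end{equation}
Here $C_n$ is constant, $H_n$ is analytic in the disc and bounded uniformly in $n$, and both have determinant one.

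If the support is one interval $[x_*-\ell,x_*]$, the factor $H_n$ has the following form; see also \cite{EM}. Put
\[
\gamma(z)=\Big(\frac{z-x_*+\ell}{z-x_*}\Big)^{1/4},\qquad d(z)=\gamma(z)f(z)^{1/4},\qquad\Sigma=\frac{e^{-\pi i/4}}{\sqrt2}\begin{pmatrix}1&i\\-1&i\end{pmatrix}.
\]
The outer parametrix is $\Sigma^{-1}\gamma^{\sigma_3}\Sigma$, and one may take $H_n=R\,d^{\sigma_3}$, where $\Sigma^{-1}R\Sigma$ solves the final small norm RH problem. There is a uniform expansion $R\sim\sum_{k\ge0}R_kn^{-k}$, with $R_0=I$ and $R_k$ independent of $n$. If $I+\sum_{k\ge1}\Delta_kn^{-k}$ is the expansion of the jump of $R$ on the circles around the two endpoints, then $R_k$ is analytic off these circles and is determined by
\begin{equation}\label{rec}
R_{k,+}-R_{k,-}=\sum_{j=1}^kR_{k-j,-}\Delta_j,\qquad R_k(\infty)=0.
\end{equation}

\subsection{Expansion on the microscopic disc}
\begin{lem}\label{lem:Phi}
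After multiplying $\Phi_n$ on the left by a constant matrix of determinant one, we have in $\mathcal M$
\begin{equation}\label{Phi1}
\Phi_n(u)=\sA(u)+\delta_nn^{-1/3}u\sigma_-\sA(u)+O(n^{-2/3}),
\end{equation}
with $\delta_n$ bounded. In the one-cut case there is a complete expansion $\Phi_n\sim\sA+\sum_{j\ge1}\eps^j\Phi^{(j)}$ in $\mathcal M$, and
\begin{equation}\label{Phi2}
\Phi^{(1)}(u)=\frac{2\rho_1}5u^2\sA'(u)+\Big(\frac{\rho_1}{10}+\frac1{4\ell}\Big)u\sigma_3\sA(u).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{DKMVZ} we may replace $\Phi_n(u)$ by $X_n(u)\sA(\zeta_n(u))$, where
\[
X_n(u)=n^{-\sigma_3/6}H_n(x_*)^{-1}H_n(x_*+\eps u)n^{\sigma_3/6},\qquad\zeta_n(u)=\frac{f(x_*+\eps u)}{\kappa\eps}.
\]
The function $\zeta_n(u)=u+\frac25\rho_1\eps u^2+\cdots$ is a convergent series in $\eps$, and $\Im\zeta_n(u)$ has the sign of $\Im u$. Cauchy's estimates give
\[
H_n(x_*)^{-1}H_n(x_*+\eps u)=I+\eps u\,H_n(x_*)^{-1}H_n'(x_*)+O(\eps^2).
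\]
The conjugation multiplies the $(2,1)$ entry by $n^{1/3}$ and the $(1,2)$ entry by $n^{-1/3}$. This proves \eqref{Phi1}, with $\delta_n=\kappa^{-1}(H_n(x_*)^{-1}H_n'(x_*))_{21}$.

Now assume one cut. Call a series $I+\sum_{k\ge1}B_kn^{-k}$ \emph{alternating} if $B_k$ is diagonal for even $k$ and off-diagonal for odd $k$. Products and inverses of alternating series are alternating. With $\theta=\frac23\zeta^{3/2}$, the classical expansions of $\Ai$ and $\Ai'$ read
\[
\sA(\zeta)\sim\zeta^{-\sigma_3/4}\Big(I+\sum_{k\ge1}\begin{pmatrix}u_k&0\\0&v_k\end{pmatrix}\sigma_1^k\,\theta^{-k}\Big)\Sigma e^{-\theta\sigma_3},\qquad\sigma_1=\sigma_++\sigma_-,
\]
with numerical constants $u_k,v_k$. Near the negative axis this holds after the usual opening of lenses. Hence, on the circle around $x_*$,
\[
\Delta_k=\big(\tfrac23f^{3/2}\big)^{-k}\gamma^{\sigma_3}\begin{pmatrix}u_k&0\\0&v_k\end{pmatrix}\sigma_1^k\,\gamma^{-\sigma_3},
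\]
and the jump is alternating. The parametrix at the left endpoint comes from that of the reflected potential by $z\mapsto-z$ and conjugation with $\sigma_3$. Since $\Sigma\sigma_3\Sigma^{-1}=-\sigma_1$, the jump on the other circle is alternating too. Induction in \eqref{rec} shows that $R$ is alternating.

It follows that $R(x_*)^{-1}R(z)\sim I+\sum_{k\ge1}B_k(z)n^{-k}$ is alternating, with $B_k(x_*)=0$. Put $z=x_*+\eps u$ and conjugate by $n^{\sigma_3/6}$. The terms other than $I$ have orders $n^{-k}\eps^j$ for even $k$ and $n^{-k\pm1/3}\eps^j$ for odd $k$, with $j,k\ge1$. Each of these is a constant times an integer power of $\eps$, with exponent at least $2$. So $X_n$ has a complete expansion in $\eps$, and
\[
X_n(u)=I+\eps\,\frac{d'(x_*)}{d(x_*)}\,u\sigma_3+O(\eps^2).
\]
By \eqref{fexp}, $d'(x_*)/d(x_*)=\frac{\rho_1}{10}+\frac1{4\ell}$. This gives \eqref{Phi2} and proves Lemma \ref{lem:Phi}.
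\end{proof}

\section{Proofs of Theorems \ref{thm:exp} and \ref{thm:loc}(b)}\label{sec:final}

\subsection{The limiting determinant and its variations}
By Lemma \ref{lem:Phi}, $\cD[\Phi_n,h]\to\cD[\sA,h]$. Comparing \eqref{exactZ} with Theorem \ref{thm:Z}, we find
\begin{equation}\label{DF}
\cD[\sA,h]=F_2(h)>0
\end{equation}
for every disc $D$ with real center that contains the poles of $h$. In particular $\cA:=\cA[\sA,h]$ is invertible. If $\cB$ is changed by a trace class operator $\mathcal S$, then $\cD$ is multiplied by $\det(I+\mathcal S\cA^{-1})$. Hence the differential of $\cD[\cdot,h]$ at $\sA$ is
\begin{equation}\label{dD}
d\cD(\dot\Phi)=F_2(h)\tr(\dot\cB\cA^{-1}),
\end{equation}
where $\dot\cB$ is the variation of $\cB$ in the direction $\dot\Phi$.

\begin{lem}\label{lem:var}
The derivatives $F_2'$, $F_2''$ and $\mathcal LF_2$ exist, and
\[
d\cD(u\sigma_-\sA)=F_2'(h),\qquad d\cD(u\sigma_3\sA)=-F_2''(h),\qquad d\cD(u^2\sA')=\mathcal LF_2(h).
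\]
\end{lem}

\begin{proof}
For a constant traceless matrix $\sigma$, \eqref{kvec2} shows that the variation of $\mathbf k$ in the direction $u\sigma\sA$ is
\[
\mathbf k_\sigma(v,u)=-\frac1{2\pi i}\sA(u)^{-1}\sigma\sA(v)e_1.
\]
Consider the smooth curve $t\mapsto\sA(\cdot+t)$ in $\mathcal M$, for real $t$. Translating the disc and using \eqref{DF}, we get $\cD[\sA(\cdot+t),h]=F_2(h(\cdot-t))$. By \eqref{ode}, along this curve
\[
\partial_t\mathbf k(v,u)=-\frac1{2\pi i}\sA(u+t)^{-1}\sigma_-\sA(v+t)e_1.
\]
Since $\sigma_-^2=0$ and $[\sigma_-,\sigma_+]=-\sigma_3$, at $t=0$ we have $\partial_t\mathbf k=\mathbf k_{\sigma_-}$ and $\partial_t^2\mathbf k=-\mathbf k_{\sigma_3}$. The first identity follows. The vector $\sigma_-\sA(v)e_1$ is a constant vector times $\Ai(v)$, so $\partial_t\cB$ has rank at most one. It therefore contributes nothing to the $t^2$ term of the determinant. Thus $F_2''=F_2\tr(\partial_t^2\cB\,\cA^{-1})$, which by \eqref{dD} is the second identity.

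For the third, let $\mu(u)=u/(1-tu)$ with $t$ real and small. Then $\mu(D)$ is a disc with real center, and
\[
\frac{\sqrt{\mu'(u)}\sqrt{\mu'(v)}}{\mu(u)-\mu(v)}=\frac1{u-v}.
\]
Consider the isomorphism $\psi\mapsto\sqrt{\mu'}\,\psi\circ\mu$ from $H^2(\mu(D))$ to $H^2(D)$. By the last formula, it carries the operators $T(e^{-h\circ\mu^{-1}})$ and $\cB$ of the pair $(\sA,h\circ\mu^{-1})$ to those of the pair $(\sA\circ\mu,h)$. Now $h\circ\mu^{-1}$ differs from $h^t$ in \eqref{ht} by a constant, and an additive constant in $h$ cancels in $\cB\,T(e^h)$. Hence $\cD[\sA\circ\mu,h]=F_2(h^t)$. Differentiation at $t=0$ completes the proof of Lemma \ref{lem:var}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exp}}
Take $D=\{|u|<r\}$ and insert Lemma \ref{lem:Phi} into \eqref{exactZ}. By \eqref{tn}, the analytic functions $\cD[\cdot,h]$ are bounded on bounded subsets of $\mathcal M$, uniformly for $h$ in a compact subset of $\cH_r$. Taylor's formula therefore gives the expansions in (a) and (b) with uniform errors. Their first order terms are found from \eqref{Phi1}, \eqref{Phi2} and Lemma \ref{lem:var}.

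It remains to check \eqref{Lop}. As $\tau_{2m}>0$, the function $e^{-h_{s,\vec\tau}}$ depends smoothly on $(s,\vec\tau)$ in the supremum norm on $\Gamma\cup(D\cap\R)$. By \eqref{DF}, $F_2(h_{s,\vec\tau})$ is smooth. For $h=h_{s,\vec\tau}$, the function $h^t$ is again of the form \eqref{hst}, with parameters smooth in $t$. Moreover,
\[
\partial_th^t(y)\big|_{t=0}=-y^2h'(y)-2\tau_1=s^2\partial_sh(y)+2\sum_{k=1}^{2m}\frac{2ks\tau_k+(k+1)\tau_{k+1}}{(y-s)^k}.
\]
The chain rule gives \eqref{Lop}. \qed

\subsection{Proof of Corollary \ref{cor}}
Here $s_n=s$ and $\vec\tau_n=\vec\tau+O(n^{-2/3})$. Theorem \ref{thm:exp}(b) and the smoothness just proved give
\[
Z_n(h_n)/Z_n(0)=e^{\mathcal R_n(h_n)}F_2(h_{s,\vec\tau})\big(1+O(n^{-2/3})\big).
\]
For $V=2x^2$ we have $\kappa=2$ and $\rho_1=\frac14$. By \eqref{fexp}, the inverse of $f$ is $z(\zeta)=1+\frac\zeta2-\frac{\zeta^2}{40}+O(\zeta^3)$, so $z(\zeta)z'(\zeta)=\frac12+\frac\zeta5+O(\zeta^2)$. Also $f(\lambda)=sn^{-2/3}+O(n^{-4/3})$. From \eqref{DXZscale} and \eqref{Rn},
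\[
\mathcal R_n(h_n)=4n\sum_{k=1}^{2m}\tau_kn^{-2k/3}\mathop{\rm Res}_{\zeta=f(\lambda)}\frac{z(\zeta)z'(\zeta)}{(\zeta-f(\lambda))^k}
=2\tau_1n^{1/3}+\frac45(s\tau_1+\tau_2)n^{-1/3}+O(n^{-1}).
\]
The corollary follows from this and \eqref{FP}. \qed

\subsection{Proof of Theorem \ref{thm:loc}(b)}
Choose $D$ to contain $\{|u|\le r\}$ and the given compact set of values of $x,y$. Define
\begin{equation}\label{Kh}
\mathcal K_h(x,y)=\big(\cA[\sA,h]^{-1}K_{\sA}(\cdot,y)\big)(x).
\end{equation}
By \eqref{DF} and continuity in $h$, the inverse is bounded uniformly on compact subsets of $\cH_r$. Hence $\Phi\mapsto\cA[\Phi,h]^{-1}K_\Phi(\cdot,y)\in H^2(D)$ is analytic and uniformly bounded on a fixed neighborhood of $\sA$ in $\mathcal M$. Evaluation at $x$ is bounded on $H^2(D)$, uniformly on compact subsets of $D$. Inserting Lemma \ref{lem:Phi} into \eqref{exactK} now gives \eqref{Kasy}, and the complete expansion in the one-cut case.

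The kernel \eqref{Kh} is continuous and does not involve $V$. Away from the poles it is determined by the limit of $K_n$, so it does not depend on $D$ either. Finally, apply \eqref{Kasy} to the Gaussian potential and the sequence $h_n$ of \eqref{DXZscale}. Comparison with \eqref{DXZ2} identifies the limit for $h=h_{s,\vec\tau}$ with $K_\Psi$. \qed

\end{document}
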